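\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Std}{Std}

\theoremstyle{plain}
\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{CONJ}{Conjecture}
\swapnumbers\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\begin{document}
\title[Log-concavity of graded dimensions]{Log-concavity of the graded
dimensions of hook and two-row Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a log-concavity conjecture of Hwang, Jang, Oh and Oh for graded
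Specht modules in each quantum characteristic $e\ge3$, with at most finitely
many exceptions. For hooks there are no exceptions when $e\ge24$.
\end{abstract}
\maketitle

\section{Introduction}

Brundan and Kleshchev~\cite{BK} showed that the Hecke algebras of the
symmetric groups are $\Z$-graded, and Brundan, Kleshchev and Wang~\cite{BKW}
put a compatible grading on the Specht modules. In quantum characteristic~$e$
the Specht module indexed by a partition $\lambda$ has graded dimension
\[
  F_\lambda(q)=\sum_{\mathfrak t\in\Std(\lambda)}q^{\deg\mathfrak t},
\]
where $\deg$ is a statistic on standard tableaux which depends on $e$ (see
\S3.1).

Hwang, Jang, Oh and Oh~\cite{HJOO} recently studied the coefficients of these
Laurent polynomials. For hooks and two-row partitions they proved unimodality
for every~$e$, and log-concavity in the occupied parity for $e=2$. For larger
$e$ they made the following prediction.

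\begin{CONJ}[{\cite[Conjecture 2(2)]{HJOO}}]
Let $e\ge3$. If $\lambda$ is a hook, or if $\lambda=(\lambda_1,\lambda_2)$
with $\lambda_1-\lambda_2\equiv-1\pmod e$, then $F_\lambda(q)$ is log-concave.
\end{CONJ}

The purpose of this paper is to prove the next result.

\begin{MAIN}
Suppose that $e\ge3$.
\begin{enumerate}
\item[(a)] $F_\lambda(q)$ is log-concave for all but finitely many hooks
$\lambda$.
\item[(b)] If $e\ge24$ and $\lambda$ is any hook then $F_\lambda(q)$ has no
zeros in the sector $|\arg q|<2\pi/3$, and it is log-concave.
\item[(c)] $F_\lambda(q)$ is log-concave for all but finitely many partitions
$\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1-\lambda_2\equiv-1\pmod e$.
\end{enumerate}
\end{MAIN}

So the conjecture has at most finitely many counterexamples for each $e$, and
its hook case has at most finitely many in total. This falls short of the full
conjecture: we do not show that the exceptional sets in (a) and (c) are empty,
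and our proof gives no bound on their size. We do not address Conjectures~1
and~2(1) of~\cite{HJOO}.

The proof for $e=2$ in~\cite{HJOO} rests on real-rootedness, which fails when
$e=3$. Even the weaker condition on the zeros in part~(b) can fail, and some
of the inequalities that we have to prove are equalities
(Example~\ref{examples}). Moreover, log-concavity concerns every coefficient
of $F_\lambda(q)$, whereas a central limit theorem for $\deg\mathfrak t$ sees
only the middle ones.

We deal with all of the coefficients at once by a compactness argument. Given
an infinite sequence of violations, we reweight a two-variable generating
function so that each violation lies at the mean of a probability distribution
on $\Z^2$. We then determine the possible limit laws and show that none of
them is compatible with a violation. Exponential tilting and Fourier inversion
are classical tools here; Odlyzko and Richmond~\cite{OR} used saddle point
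estimates of this kind to prove log-concavity for high powers of a fixed
polynomial. Our polynomials are not powers, and most of the work lies in the
degenerate limits. The elementary symmetric function formula for hooks and the
weighted paths for two rows, from which we start, are in~\cite{HJOO}. Part~(b)
is proved separately, using the Grace--Walsh--Szeg\H o theorem.

Section~2 contains a general criterion for log-concavity. In section~3 we
express the graded dimensions as coefficients of suitable generating
functions. Section~4 treats hooks and section~5 treats two-row partitions.

\section{Log-concavity and limit laws}

This section does not involve Specht modules. Its goal is
Proposition~\ref{criterion}, which turns a limit theorem into an inequality
between three consecutive probabilities.

\subsection{Log-concave sequences}
A sequence $(f_k)_{k\in\Z}$ of non-negative numbers is \textbf{log-concave} if
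$f_k^2\ge f_{k-1}f_{k+1}$ for all $k$. It is \textbf{strictly log-concave} if
its support is a non-empty interval and $f_k^2>f_{k-1}f_{k+1}$ for all $k$ in
the support. We use the same terms for Laurent polynomials and for the laws of
integer valued random variables. (The polynomials in the Main Theorem are
unimodal by~\cite{HJOO}, so their supports are intervals.) Point masses,
binomial laws and Poisson laws are strictly log-concave, as are their
translates and reflections.

\begin{Lemma}\label{convolution}
\begin{enumerate}
\item[(a)] The convolution of two summable log-concave sequences supported on
intervals is log-concave. If both are strictly log-concave then so is their
convolution.
\item[(b)] If $\alpha,\beta,\gamma>0$, $\beta^2\ge\alpha\gamma$ and $r\ge2$
then $(\alpha q+\beta+\gamma q^{-1})^r$ is strictly log-concave.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $h=f*g$ then the Cauchy--Binet formula gives the well-known identity
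\[
 h_k^2-h_{k-1}h_{k+1}=\sum_{i\le j}(f_if_j-f_{i-1}f_{j+1})
        (g_{k-i}g_{k-j}-g_{k-i+1}g_{k-j-1}).
\]
Every term is non-negative. In the strict case a term with $i=j$ is positive
whenever $f_ig_{k-i}>0$. This proves (a), and hence (b) when
$\beta^2>\alpha\gamma$. If $\beta^2=\alpha\gamma$ we may rescale so that
$\alpha=\beta=\gamma=1$. The square and the cube have coefficients $1,2,3,2,1$
and $1,3,6,7,6,3,1$. Both are strictly log-concave, so (a) applies again.
\end{proof}

\subsection{Tilting}
Let $Z(x,y)=\sum z_{ij}x^iy^j$ be a Laurent polynomial with non-negative
coefficients, possibly multiplied by a power of $(1-x)^{-1}=1+x+\cdots$. Each
positive point $(x,y)$ at which $Z$ converges defines a random vector $(M,K)$
with
\[
  \P(M=i,\,K=j)=z_{ij}x^iy^j/Z(x,y).
\]

\begin{Lemma}\label{tilt}
Suppose that $z_{mk}^2<z_{m,k-1}z_{m,k+1}$, and that $Z$ has non-zero terms
with $i<m$ and with $i>m$. Then $(x,y)$ can be chosen so that $\E M=m$ and
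$\E K=k$. The probabilities $p(j)=\P(M=m,\,K=k+j)$ satisfy
$p(0)^2<p(-1)p(1)$.
\end{Lemma}

\begin{proof}
By assumption, $(m,k)$ is an interior point of the convex hull of the support
of~$Z$. Therefore $x^{-m}y^{-k}Z(x,y)\to\infty$ when $(\log x,\log y)$ tends to
infinity. If $Z$ contains a factor $(1-x)^{-1}$ then the same holds as
$x\to1$. So this function has a minimum, and the vanishing of its logarithmic
derivatives there says that $(M,K)$ has mean $(m,k)$. The last claim holds
because $p(j)$ is proportional to $z_{m,k+j}y^j$.
\end{proof}

\subsection{A criterion}
From now on we work with infinite sequences, and we suppress the index of the
sequence. The letters $C$ and $\delta$ denote positive constants which do not
depend on this index. A \textbf{scale} is a sequence $\sigma$ of positive
numbers such that either $\sigma\to\infty$ or $\sigma$ is identically~$1$.

\begin{Defn}
A random variable is \textbf{admissible} for the scale $\sigma$ if either
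$\sigma\to\infty$ and it is a centred Gaussian, or $\sigma=1$ and it is
integer valued, strictly log-concave and of mean zero.
\end{Defn}

In the second case $0$ lies in the support, since the support is an interval.

\begin{Prop}\label{criterion}
Let $(S,T)$ be a sequence of random vectors in $\Z^2$, with characteristic
functions $\Psi(\psi,\theta)=\E\exp(\ii\psi S+\ii\theta T)$, and let $\sigma$
and $\tau$ be scales. Suppose that:
\begin{enumerate}
\item[(a)] $|\Psi(\psi,\theta)|\le
C(1+\sigma^2\psi^2)^{-1}(1+\tau^2\theta^2)^{-2}$ for
$\psi,\theta\in[-\pi,\pi]$;
\item[(b)] $(S/\sigma,T/\tau)$ converges in distribution to
$(S_\infty,T_\infty)$, where $S_\infty$ is admissible for $\sigma$ and
$T_\infty$ is admissible for $\tau$;
\item[(c)] either $S_\infty$ and $T_\infty$ are independent, or
$\sigma,\tau\to\infty$ and they are jointly Gaussian.
\end{enumerate}
Then $p(j)=\P(S=0,\,T=j)$ eventually satisfies $p(0)^2>p(-1)p(1)$.
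\end{Prop}

\begin{proof}
By Fourier inversion,
\[
 4\pi^2\sigma\tau\,p(j)=\int_{-\pi\sigma}^{\pi\sigma}\int_{-\pi\tau}^{\pi\tau}
   \Psi(\psi/\sigma,\theta/\tau)\exp(-\ii j\theta/\tau)\,d\theta\,d\psi.
\]
Let $\Phi$ be the characteristic function of $(S_\infty,T_\infty)$. Put $I=\R$
if $\sigma\to\infty$ and $I=[-\pi,\pi]$ if $\sigma=1$, and set
$A=\int_I\Phi(\psi,0)\,d\psi$. Then $A>0$: either the integrand is positive,
or $A=2\pi\P(S_\infty=0)$.

Suppose that $\tau=1$. By (a) and dominated convergence,
$2\pi\sigma p(j)\to A\,\P(T_\infty=j)$ for each~$j$. The result follows from
the admissibility of $T_\infty$.

Suppose that $\tau\to\infty$. Since
$0\le\tau^2(2-2\cos(\theta/\tau))\le\theta^2$, dominated convergence gives
\[
 4\pi^2\sigma\tau^3\big(2p(0)-p(1)-p(-1)\big)\longrightarrow
   \int_I\int_\R\theta^2\Phi(\psi,\theta)\,d\theta\,d\psi.
\]
The limit is positive. Indeed, $\Phi>0$ in the jointly Gaussian case, and in
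the independent case the limit is $A\int_\R\theta^2\Phi(0,\theta)\,d\theta$.
Hence, eventually, $p(0)>\frac12(p(1)+p(-1))\ge\sqrt{p(1)p(-1)}$.
\end{proof}

\section{Graded dimensions of Specht modules}

We now fix $e\ge3$ and find the generating functions to which section~2 will
be applied. Write $F\doteq G$ if $F$ is a positive constant times a power of
$q$ times $G$. This relation preserves log-concavity and non-zero roots.

\subsection{Degrees of tableaux}
The \textbf{residue} of the node in row $i$ and column $j$ is $j-i$ modulo
$e$. Let $\mathfrak t$ be a standard tableau with $n$ entries, and consider
the diagram formed by its entries $1,\dots,k$. Among the nodes which lie in
rows below $k$ and have the same residue as $k$, let $d_k$ be the number of
addable nodes of this diagram minus the number of removable nodes. Then
$\deg\mathfrak t=d_1+\dots+d_n$. By \cite[Theorem~4.10]{BKW}, the graded
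Specht module has a homogeneous basis indexed by $\Std(\lambda)$ with these
degrees. This is the only fact about the modules that we use.

Below, all congruences are modulo $e$, and $[P]$ is $1$ if the statement $P$
is true and $0$ otherwise.

\subsection{Hooks}
For non-negative integers $a,b,c$ and $0\le m\le a+b+c$ define
\[
 E_m^{a,b,c}(q)=\text{the coefficient of $x^m$ in }
      (1+x)^a(1+qx)^b(1+q^{-1}x)^c.
\]
Taking complements of subsets, and interchanging the last two factors, gives
\begin{equation}\label{symmetry}
 E_m^{a,b,c}(q)\doteq E_{a+b+c-m}^{a,b,c}(q^{-1})
 \qquad\text{and}\qquad E_m^{a,b,c}(q)=E_m^{a,c,b}(q^{-1}).
\end{equation}

\begin{Lemma}[{cf.~\cite[(5.16)]{HJOO}}]\label{hook formula}
Let $\lambda=(m+1,1^{n-m-1})$, and set $b=\lfloor n/e\rfloor$,
$c=\lfloor(n-1)/e\rfloor$ and $a=n-1-b-c$. Then
$F_\lambda\doteq E_m^{a,b,c}$. Moreover, $a\ge b\ge c$ and
$e(b+c)\le2(a+b+c)$.
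\end{Lemma}

\begin{proof}
A standard $\lambda$-tableau is determined by the $m$ elements of
$\{2,\dots,n\}$ in its first row. If $k$ is in the first column then $d_k=0$.
If $k$ occupies the node $(1,j+1)$, with $j\ge1$, then
\[
  d_k=[k\equiv0]-[k\equiv1]+[j\equiv0].
\]
These terms come from the addable and removable nodes at the foot of the first
column, and from the node $(2,2)$. When the second row is still empty the last
two nodes do not contribute, but then $k=j+1$ and the last two terms cancel.
The sum of the terms $[j\equiv0]$ does not depend on the tableau. As
$\{2,\dots,n\}$ has $b$ elements congruent to $0$ and $c$ elements congruent
to $1$, the formula follows.

In $\{2,\dots,n\}$ each multiple of $e$ is immediately preceded by $e-2$
integers which are congruent to neither $0$ nor $1$, so $a\ge b$. Finally,
$e(b+c)$ equals $2n-e$ if $e\mid n$, and it equals $2ec\le2(n-1)$ otherwise.
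\end{proof}

\subsection{Two rows}
Let $\omega_0=1$, $\omega_1=\dots=\omega_{e-2}=w$ and $\omega_{e-1}=w^2$, and
extend this sequence periodically. Define an $e\times e$ matrix $B(\xi,w)$,
with rows and columns indexed by $0,\dots,e-1$, by
\[
 B_{uv}=\omega_v\,\xi^{\epsilon(u,v)},\qquad
 \epsilon(u,v)=\Big\lceil\frac{u-v-1}e\Big\rceil=
 \begin{cases}-1,&\text{if }(u,v)=(0,e-1),\\
   1,&\text{if }v\le u-2,\\0,&\text{otherwise.}\end{cases}
\]
For $r\ge1$ let $Z_r(\xi,w)=(1-\xi)^{-r}\tr B(\xi,w)^r$, and let $G_{r,J}(w)$
be the coefficient of $\xi^J$ in $Z_r$. Transposing $B$ and relabelling $v$ as
$e-1-v$ shows that
\begin{equation}\label{Z symmetry}
   Z_r(\xi,w)=w^{2r}Z_r(\xi,w^{-1}).
\end{equation}

\begin{Lemma}\label{row formula}
If $\lambda=(r+eJ-1,r)$, with $r,J\ge1$, then
$F_\lambda(q)\doteq G_{r,J}(q^{-1})$.
\end{Lemma}

\begin{proof}
As in \cite[\S3]{HJOO}, we encode tableaux by paths. Give the shape
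$(\mu_1,\mu_2)$ the height $h=\mu_1-\mu_2+1$. A standard $\lambda$-tableau is
then a walk with steps $\pm1$, from $1$ to $eJ$, which stays positive and has
$r$ down steps. Adding a node to the second row of $(\mu_1,\mu_2)$ contributes
$[\mu_2+1\equiv0]$ to the degree. Adding one to the first row contributes
\[
   [h\equiv0]-[h\equiv-1]+[\mu_1+2\equiv0],
\]
where the last two terms cancel when $\mu_2=0$, as they should. The terms
involving $\mu_1$ or $\mu_2$ have a total which depends only on $\lambda$. So
does the difference between the numbers of up steps and down steps across any
given edge. Therefore, up to a common factor, $q^{\deg\mathfrak t}$ is the
\emph{weight} of the walk: the product of $\omega_h$ over its down steps
$h+1\to h$, with $w=q^{-1}$.

We remove the positivity condition using the argument of the cycle
lemma~\cite{DM}. Let $N=2r+eJ$. Consider the walks $h\colon\Z\to\Z$ with steps
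$\pm1$ and $h(t+N)=h(t)+eJ$, up to adding a multiple of $e$ to $h$. Weight
each by the down steps in one period, and let $W$ be the total weight. Call a
time $t$ \emph{final} if $h(t)\equiv0$ and $h(t')>h(t)$ for all $t'>t$. Each
multiple of $e$ has exactly one last visit, so a period contains $J$ final
times. It also contains $r$ down steps. Shifting time permutes the walks and
preserves their weights. Hence the walks for which $0$ is final have total
weight $WJ/N$, and those with a down step at time $0$ have total weight
$Wr/N$.

Restricting to $1\le t\le N$ identifies the first set of walks with
$\Std(\lambda)$. A walk in the second set is determined by the heights
$h_1,\dots,h_r$ at which its down steps end. These are subject only to
$h_{i+1}\ge h_i-1$, where $h_{r+1}=h_1+eJ$. Write $h_i=v_i+ep_i$ with
$0\le v_i<e$. The conditions become $p_{i+1}-p_i\ge\epsilon(v_i,v_{i+1})$,
with $v_{r+1}=v_1$ and $p_{r+1}-p_1=J$. So the second set has total weight
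$G_{r,J}(w)$.
\end{proof}

\begin{Example}\label{examples}
Let $e=3$ and $u=q+1+q^{-1}$. Then $F_{(3J,1)}\doteq u$ for every $J\ge1$, so
strict log-concavity fails infinitely often. Next,
\[
  F_{(4,1^3)}\doteq u^2+1=q^2+2q+4+2q^{-1}+q^{-2},
\]
which again gives an equality. Its zeros satisfy $q+q^{-1}=-1\pm\ii$, so they
lie in the sector $|\arg q|<2\pi/3$. Thus the statement about zeros in
part~(b) of the Main Theorem is false for $e=3$.
\end{Example}

\section{Hook partitions}

In this section we prove two results about the polynomials $E_m^{a,b,c}$.
Together with Lemma~\ref{hook formula} they give parts (a) and (b) of the Main
Theorem.

\subsection{Finiteness of the exceptional set}
We use the following form of the Poisson limit theorem. Given a sequence of
binomial variables with bounded variances, some subsequence, after translation
by integers, converges in distribution to a binomial, Poisson or reflected
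Poisson variable (possibly a constant), and the means converge as well. In
particular, the limit is strictly log-concave.

\begin{Theorem}\label{hooks finite}
There are only finitely many quadruples $(a,b,c,m)$ with $a\ge\max(b,c)$ for
which $E_m^{a,b,c}$ is not log-concave.
\end{Theorem}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $a\to\infty$, each
failing at some index $k$. We pass to subsequences freely. Apply
Lemma~\ref{tilt} to $(1+x)^a(1+xy)^b(1+x/y)^c$. Then $M=Y_0+Y_++Y_-$ and
$K=Y_+-Y_-$, where $Y_0,Y_+,Y_-$ are independent binomial variables with
variances
\[
 v_0=\frac{ax}{(1+x)^2},\qquad v_+=\frac{bxy}{(1+xy)^2},\qquad
 v_-=\frac{cx/y}{(1+x/y)^2}.
\]
Since $a^2\ge bc$ and $(1+xy)(1+x/y)\ge(1+x)^2$, we have
\begin{equation}\label{variances}
    v_0^2\ge v_+v_-.
\end{equation}
By \eqref{symmetry} we may assume that $v_+\ge v_-$. Then $v_0\ge v_-$ too.

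Put $Y_3=Y_-$. Let $(Y_1,Y_2,\varepsilon)$ be $(Y_0,Y_+,-1)$ if $v_0\ge v_+$,
and $(Y_+,Y_0,2)$ otherwise; we may assume that the same alternative holds
throughout the sequence. The variances of $Y_1,Y_2,Y_3$ satisfy
$v_1\ge v_2\ge v_3$. Set
\[
  S=M-m,\qquad T=Y_2+\varepsilon Y_3-\E(Y_2+\varepsilon Y_3).
\]
Then $T$ is either $K-k$ or $S-(K-k)$. So $p(j)=\P(S=0,\,T=j)$ satisfies
$p(0)^2<p(-1)p(1)$. We obtain a contradiction in each of four cases.

First, note that the characteristic function of $(S,T)$ satisfies
\[
 |\Psi(\psi,\theta)|
 \le\exp\Big(-2v_1\sin^2\frac\psi2-2v_2\sin^2\frac{\psi+\theta}2\Big)
 \le\exp\Big(-v_1\sin^2\frac\psi2-\frac{v_2}2\sin^2\frac\theta2\Big),
\]
because $v_1\ge v_2$ and
$\sin^2\frac\theta2\le2\sin^2\frac\psi2+2\sin^2\frac{\psi+\theta}2$. This
gives hypothesis (a) of Proposition~\ref{criterion} in the first two cases.

\emph{Case 1: $v_2\to\infty$.} Take $\sigma=\sqrt{v_1}$ and $\tau=\sqrt{v_2}$.
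Then $(S/\sigma,T/\tau)$ is a sum of independent centred vectors whose lengths
tend uniformly to zero, and its covariance matrix is bounded. By Lindeberg's
theorem a subsequence has a centred Gaussian limit. This contradicts
Proposition~\ref{criterion}.

\emph{Case 2: $v_1\to\infty$ and $v_2$ is bounded.} Take $\sigma=\sqrt{v_1}$
and $\tau=1$. Suitable translates of $Y_2$ and $Y_3$ have strictly log-concave
limits. If $\varepsilon=2$ then $v_3\le v_2^2/v_1\to0$ by \eqref{variances},
so the second limit is constant. Hence, for either value of $\varepsilon$, the
variable $T$ has an admissible limit by Lemma~\ref{convolution}. Now
$S/\sigma$ differs from $(Y_1-\E Y_1)/\sigma$ by a variable which tends to
zero in probability. As $Y_1$ is independent of $T$, the limit of $S/\sigma$
is a standard Gaussian independent of $T_\infty$. This again contradicts
Proposition~\ref{criterion}.

\emph{Case 3: $v_1$ is bounded and $v_3\to0$.} The pair $(S-T,T)$ converges to
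a pair $(U_1,U_2)$ of independent, integer valued, strictly log-concave
variables of mean zero. Therefore $p(j)\to\P(U_1=-j)\P(U_2=j)$, and eventually
$p(0)^2>p(-1)p(1)$.

\emph{Case 4: all three variances are bounded above and bounded away from
zero.} Since $a\to\infty$, either $x\to0$ or $x\to\infty$. The first symmetry
in \eqref{symmetry} inverts $x$ and $y$ and preserves the variances, so we may
assume that $x\to0$. Then $ax$ is bounded. As $v_\pm\le axy^{\pm1}$, both $y$
and $y^{-1}$ are bounded. It follows that $m=\E M\le ax(1+y+y^{-1})$ is
bounded, and that $b/a$ and $c/a$ are bounded away from zero. So we may assume
that $m$ is constant and that, coefficient by coefficient,
\[
  m!\,a^{-m}E_m^{a,b,c}(q)\longrightarrow(\alpha q+1+\gamma q^{-1})^m,
  \qquad0<\alpha,\gamma\le1.
\]
The exponents on the left lie in $[-m,m]$. If $m\ge2$ then the limit is
strictly log-concave by Lemma~\ref{convolution}, so $E_m^{a,b,c}$ is
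eventually log-concave. If $m\le1$ then $E_m^{a,b,c}$ is $1$ or
$bq+a+cq^{-1}$, and these are log-concave. This is the final contradiction.
\end{proof}

\subsection{Zeros}
When $a$ is large compared with $b+c$ we can exclude all exceptions. We start
with the polynomial obtained by giving the $b+c$ non-trivial weights a common
value. It is essentially a Jacobi polynomial, and the interval below is the
familiar one from the asymptotic theory of their zeros (cf.~\cite{MSV}). We
need it for finite parameters, so we include a proof.

\begin{Lemma}\label{interval}
Let $N=a+s$ with $1\le s<N/2$ and $1\le m\le N/2$. Define
$\alpha,\beta\in(0,\pi/4]$ by $\sin^2\alpha=m/N$ and $\sin^2\beta=s/N$. Then
every zero of $R(x)=\sum_j\binom a{m-j}\binom sjx^j$ has the form $-z$ with
$z$ real and $z>\cot^2(\alpha+\beta)$. If $m>s$ then also
$z<\cot^2(\alpha-\beta)$.
\end{Lemma}

\begin{proof}
The number $R(x)$ is the coefficient of $X^{N-m}$ in $(X+1)^a(X+x)^s$. If
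$x\notin(-\infty,0]$ then the convex hull of $-1$ and $-x$ avoids $0$, so
$R(x)\ne0$ by the Gauss--Lucas theorem. Also $R(0)>0$. Hence the zeros are
$-z_1,\dots,-z_l$, where $0<z_1\le\dots\le z_l$ and $l=\min(m,s)$.

Let $\vartheta=x\,d/dx$. Comparing coefficients gives
$\vartheta(\vartheta+a-m)R=x(\vartheta-m)(\vartheta-s)R$. At $x=-z$ the
function $\vartheta R/R$ equals $g(z)=\sum_iz/(z-z_i)$. So, for positive $z$
other than the $z_i$,
\[
 Q_z(g(z))=-z(1+z)g'(z)>0,\qquad\text{where }
 Q_z(X)=X(X+a-m)+z(X-m)(X-s).
\]
With $p=1/(1+z)$, the quadratic $Q_z$ has its minimum at
$g_0(z)=\frac12(m+s-Np)$, and its discriminant is a positive multiple of
$\big(p-\sin^2(\alpha+\beta)\big)\big(p-\sin^2(\alpha-\beta)\big)$. If
$g(z)=g_0(z)$ then the minimum is positive, so the discriminant is negative.
That is,
\[
   \sin^2(\alpha-\beta)<\frac1{1+z}<\sin^2(\alpha+\beta).
\]
On $(0,z_1)$ the function $g$ falls from $0$ to $-\infty$, while $g_0(0)<0$,
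so $g=g_0$ at some point of this interval. This gives the lower bound. If
$m>s$ then on $(z_l,\infty)$ the function $g$ falls from $+\infty$ to $s$,
while $g_0\to\frac12(m+s)>s$. So $g=g_0$ at some point of that interval as
well, which gives the upper bound.
\end{proof}

We recall the Grace--Walsh--Szeg\H o theorem~\cite[\S3.4]{RS}. Let
$P(x_1,\dots,x_s)$ be a symmetric polynomial of degree at most one in each
variable, and let $\Omega$ be a disc, a half-plane or the complement of a
disc. Suppose that $\Omega$ is convex or that $P$ has total degree $s$. If
$P(x,\dots,x)$ has no zero in $\Omega$ then $P$ has no zero in $\Omega^s$.

\begin{Theorem}\label{sector}
Suppose that $12(b+c)\le a+b+c$. Then $E_m^{a,b,c}(q)\ne0$ whenever $q\ne0$
and $|\arg q|<2\pi/3$. Consequently, $E_m^{a,b,c}$ is log-concave.
\end{Theorem}

\begin{proof}
Put $s=b+c$ and $N=a+s$. By \eqref{symmetry}, and ignoring the cases where
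$E_m^{a,b,c}$ is a monomial, we may assume that $s\ge1$ and $1\le m\le N/2$.
Let $P(x_1,\dots,x_s)$ be the $m$th elementary symmetric function of
$x_1,\dots,x_s$ together with $a$ ones. Then $P(x,\dots,x)=R(x)$, and
$E_m^{a,b,c}(q)$ is a value of $P$ at a point whose coordinates are $q$ or
$q^{-1}$. So it is enough to find a suitable region $\Omega$ which contains
$q^{\pm1}$ and no zero of $R$. We may assume that $q$ is not real. Keep the
notation of Lemma~\ref{interval} and let $\gamma=\arctan\sqrt2$.

Suppose first that $\alpha+\beta\le\gamma$. Then the zeros of $R$ lie on the
ray $(-\infty,-\frac12]$. The segment from $q$ to $q^{-1}$ meets the real axis
only at $2\cos(\arg q)/(|q|+|q|^{-1})>-\frac12$. So there is a half-plane
$\Omega$ which contains the segment and misses the ray.

Now suppose that $\alpha+\beta>\gamma$. Since $\sin^2\beta\le\frac1{12}$, we
have $\cot2\beta\ge5/\sqrt{11}$ and $2\beta<\gamma$. In particular
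$\alpha>\beta$, so $m>s$ and $P$ has total degree $s$. As
$0<2\gamma-2\beta<2\alpha\le\pi/2$,
\[
 \frac{\sin2\alpha}{\sin2\beta}>\frac{\sin(2\gamma-2\beta)}{\sin2\beta}
   =\frac{2\sqrt2\cot2\beta+1}3\ge\frac{10\sqrt{2/11}+1}3>\sqrt3.
\]
Therefore $z_\pm=\cot^2(\alpha\mp\beta)$ satisfy
\[
 \sqrt{z_+/z_-}=\frac{\sin2\alpha+\sin2\beta}{\sin2\alpha-\sin2\beta}<2+\sqrt3,
 \qquad\text{whence}\qquad\frac{z_+-z_-}{z_++z_-}<\frac{\sqrt3}2.
\]
So the closed disc with diameter $[-z_+,-z_-]$ lies in the sector
$|\arg x|>2\pi/3$. It contains all the zeros of $R$ by Lemma~\ref{interval},
and we take $\Omega$ to be its complement.

The last statement is a standard consequence (see~\cite{Stanley}). Up to a
monomial, $E_m^{a,b,c}$ is a product of factors $q+\rho$ and
$q^2+2\rho q\cos\phi+\rho^2$, with $\rho>0$ and $0<\phi\le\pi/3$. Each factor
is log-concave, so Lemma~\ref{convolution} applies.
\end{proof}

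\section{Two-row partitions}

The generating function $Z_r$ does not factor, so here the binomial variables
are replaced by an analysis of the largest eigenvalue of $B$. We prove the
following result, with $e\ge3$ fixed.

\begin{Theorem}\label{rows finite}
There are only finitely many pairs $r,J\ge1$ for which $G_{r,J}$ is not
log-concave.
\end{Theorem}

\subsection{A sequence of counterexamples}
The polynomial $G_{1,J}=1+(e-2)w+w^2$ is log-concave. For fixed $r\ge2$,
expanding $(1-\xi)^{-r}$ shows that
\[
 \binom{J+r-1}{r-1}^{-1}G_{r,J}(w)\longrightarrow
   \tr B(1,w)^r=\big(1+(e-2)w+w^2\big)^r\qquad\text{as }J\to\infty;
\]
the equality holds because $B(1,w)$ has rank one. The limit is strictly
log-concave by Lemma~\ref{convolution}, and $\deg G_{r,J}\le2r$. So each value
of $r$ gives only finitely many counterexamples.

Consequently, if Theorem~\ref{rows finite} is false then there is a sequence
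of triples $(r,J,k)$, with $r\to\infty$, such that $G_{r,J}$ fails to be
log-concave at $k$. We fix such a sequence for the rest of the section and
pass to subsequences freely.

The series $Z_r$ has non-zero terms of every non-negative degree in $\xi$, so
Lemma~\ref{tilt} applies. It provides $0<\xi<1$ and $w>0$. By
\eqref{Z symmetry} we may assume that $w\le1$, replacing $k$ by $2r-k$ if
necessary. The tilted vector is $(Y+H,K)$, where $Y$ and $(H,K)$ are
independent and
\[
  \E\,x^Y=\Big(\frac{1-\xi}{1-\xi x}\Big)^r,\qquad
  \E\,x^Hy^K=\frac{\tr B(\xi x,wy)^r}{\tr B(\xi,w)^r}.
\]
Put $S=Y+H-J$ and $T=K-k$. These variables have mean zero, and
\begin{equation}\label{violation}
  p(0)^2<p(-1)p(1),\qquad\text{where }p(j)=\P(S=0,\,T=j).
\end{equation}

The variance of $Y$ is $v=r\xi/(1-\xi)^2$. We may assume that $\xi\to\xi_0$
and $w\to w_0$, and that each of $v$ and $rw$ is either bounded or tends to
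infinity. Define scales
\[
 \sigma=\begin{cases}\sqrt v,&\text{if }v\to\infty,\\1,&\text{otherwise,}
 \end{cases}\qquad
 \tau=\begin{cases}\sqrt{rw},&\text{if }rw\to\infty,\\1,&\text{otherwise.}
 \end{cases}
\]
In all cases $\sigma^2\ge\delta r\xi$ and $\tau^2\ge\delta rw$. The $i$th
cumulant of $Y$ is
\[
  r\sum_{l\ge1}l^{i-1}\xi^l=O\big(r\xi(1-\xi)^{-i}\big).
\]
If $v\to\infty$ then $r\xi\to\infty$, so the cumulants of $Y/\sigma$ of order
at least three tend to zero.

Finally, set $\eta=w^e/\xi$. This is the product of the entries of $B$ along
the \textbf{descending cycle} $0\to e-1\to e-2\to\dots\to1\to0$.

\subsection{The limit law}
Write $\spr$ for the spectral radius. We use the Perron--Frobenius theorem and
the method of moments. The latter applies because all the limits below have
finite exponential moments. Observe also that, for fixed $r$ and $w$, the mean
$\xi\partial_\xi\log Z_r$ is an increasing function of $\xi$. At our chosen
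point it equals $J>0$.

\begin{Lemma}\label{bulk}
Suppose that $w_0>0$. Then $\xi_0>0$, both scales tend to infinity, and a
subsequence of $(S/\sigma,T/\tau)$ has a centred Gaussian limit.
\end{Lemma}

\begin{proof}
In a complex neighbourhood of any point with positive coordinates, $B$ has a
simple dominant eigenvalue $\Lambda$, and $\log\tr B^r=r\log\Lambda+o(1)$
uniformly. The descending cycle shows that $\spr B(x,w_0)\ge w_0x^{-1/e}$,
which tends to infinity as $x\to0$. So $\log\big(\Lambda(x,w_0)/(1-x)\big)$
has negative derivative at some $x=\xi_1\in(0,1)$. Then the mean of $Y+H$ at
$(\xi_1,w)$ is eventually negative, so $\xi>\xi_1$.

Applying Cauchy's estimates near $(\xi_0,w_0)$, we see that every joint
cumulant of $(H,K)$ is $O(r)$. As $\sigma^2,\tau^2\ge\delta r$, the covariance
matrix of $(S/\sigma,T/\tau)$ is bounded and its higher cumulants tend to
zero.
\end{proof}

\begin{Lemma}\label{edge}
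Suppose that $w_0=0$. Then $\eta\to0$, and a subsequence of
$(S/\sigma,T/\tau)$ converges to a pair of independent admissible variables.
\end{Lemma}

\begin{proof}
Expand $\det(X-B)$ over collections of disjoint cycles. A cycle which carries
a negative power of $\xi$ must use the edge $0\to e-1$ and must never descend
by more than one, so it is the descending cycle. Every cycle other than the
loop at $0$ carries a factor of $w$. Hence
\[
   \det(X-B)=X^{e-1}(X-1)+wP(X,\xi,w)-\eta
\]
for some polynomial $P$.

For the moment regard $\xi,w,\eta$ as independent complex variables, with
$|\xi|<2$ and $|w|,|\eta|<\delta$. If $\delta$ is small then this polynomial
has one simple root $\Lambda$ near $1$. The other roots $X$ satisfy
$|X|<|\Lambda|/2$ and $|X|^{e-1}\le C(|w|+|\eta|)$. So, for large $r$, the
logarithm of the sum of the $r$th powers of the roots is
\[
   L=r\big(\gamma(\xi)w+\eta+U\big),\qquad|U|\le C(|w|+|\eta|)^2,
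\]
where $\gamma(\xi)=-P(1,\xi,0)$ and $U$ is analytic. On the surface
$\xi\eta=w^e$ we have $L=\log\tr B^r$. Therefore the joint cumulant of $(H,K)$
of order $(i,j)$ is
\[
  \kappa_{ij}=\partial_1^i\partial_2^jL,\qquad\text{where }
  \partial_1=\xi\partial_\xi-\eta\partial_\eta\text{ and }
  \partial_2=w\partial_w+e\eta\partial_\eta.
\]
Suppose that $0<\xi\le1$, $0<\eta\le w$ and $w$ is small. By Cauchy's
estimates, $\partial_1^i\partial_2^jU=O(w^2)$. If $i\ge1$ then this improves
to $O(w^2\xi+w\eta)$, because $\partial_1$ kills the monomials which involve
only $w$.

Apply this first at the point with $\xi=\frac12w^{e/2}$, where $\eta=4\xi$.
The mean of $Y+H$ there is $r\xi/(1-\xi)+\kappa_{10}=r\xi(-3+o(1))$, which is
negative. So at our chosen point $\xi>\frac12w^{e/2}$, and hence
\begin{equation}\label{eta}
   \eta<2w^{e/2}<4\xi.
\end{equation}
Since $e\ge3$, this shows that $\eta=o(w)$. We obtain
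\[
  \kappa_{0j}=r\gamma(\xi)w+o(rw)\quad(j\ge1),\qquad
  \kappa_{ij}=(-1)^ie^jr\eta+O(rw\xi)\quad(i\ge1,\ j\ge0).
\]

Now $\sigma\tau\ge\delta r\sqrt{\xi w}$, and $\eta^2/(\xi w)<8w^{e/2-1}\to0$
by \eqref{eta}. So all mixed cumulants of $(S/\sigma,T/\tau)$ tend to zero. It
remains to identify the two marginal limits.

If $\tau\to\infty$ then $\kappa_{0j}=O(\tau^2)$, so a subsequence of $T/\tau$
has a centred Gaussian limit. If $\tau=1$ then we may assume that
$k=\kappa_{01}$ is constant, and every $\kappa_{0j}$ tends to $k$. So $K$
converges to a Poisson variable of mean $k$.

If $\sigma\to\infty$ then $\kappa_{i0}=O(r\xi)=O(\sigma^2)$, so a subsequence
of $S/\sigma$ has a centred Gaussian limit. If $\sigma=1$ then $r\xi$ and
$r\eta$ are bounded, and the $i$th cumulant of $Y+H$ is
$r\xi+(-1)^ir\eta+o(1)$. Along a subsequence $J$ is constant and $Y+H$
converges to a difference of independent Poisson variables, with mean $J$.
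This limit is strictly log-concave by Lemma~\ref{convolution}. Thus both
marginal limits are admissible.
\end{proof}

\subsection{The characteristic function}
It remains to check the first hypothesis of Proposition~\ref{criterion}.

\begin{Lemma}\label{decay}
Eventually, for all $\psi,\theta\in[-\pi,\pi]$,
\[
  |\Psi(\psi,\theta)|\le
   C\Big(1+2v\sin^2\frac\psi2\Big)^{-1}\exp(-\delta rw\theta^2).
\]
\end{Lemma}

\begin{proof}
The factor of $|\Psi|$ which comes from $Y$ is
$\big(1+\frac{4v}r\sin^2\frac\psi2\big)^{-r/2}$. For $r\ge2$ this is at most
$\big(1+2v\sin^2\frac\psi2\big)^{-1}$, by Bernoulli's inequality.

Let $B=B(\xi,w)$ and $\tilde B=B(\xi\exp(\ii\psi),w\exp(\ii\theta))$, and let
$D$ be the matrix unit in position $(0,0)$. The $(0,0)$ entry of $B^2$ is a
sum of monomials, two of which are $1$ and $w$. They come from the paths
$0\to0\to0$ and $0\to1\to0$. As $w\le1$,
\[
  1+w-|1+w\exp(\ii\theta)|\ge w\sin^2(\theta/2)\ge w\theta^2/\pi^2.
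\]
Hence the absolute values of the entries of $\tilde B^2$ are bounded by the
entries of the non-negative matrix $B^2-\pi^{-2}w\theta^2D$. So
\begin{equation}\label{radius}
   (\spr\tilde B)^2\le\spr\big(B^2-\pi^{-2}w\theta^2D\big).
\end{equation}

We claim that, after conjugation by positive diagonal matrices, $B$ converges
to a matrix $B_0$ with the following property: $B_0^2$ has a simple dominant
eigenvalue whose derivative with respect to the $(0,0)$ entry is positive. If
$w_0>0$ then $B$ converges to a positive matrix by Lemma~\ref{bulk}, and the
claim follows from the Perron--Frobenius theorem.

If $w_0=0$, put $z=\xi^{1/e}$. A diagonal conjugation turns the $(i,j)$ entry
of $B$ into $\omega_jz^l$, where $l\equiv j-i$ and $-1\le l\le e-2$. Now
multiply column $0$ by $z$ and divide row $0$ by $z$. The $(0,0)$ entry
is~$1$, and the other entries in column $0$ are non-negative powers of $z$.
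Every remaining entry is at most $w/z$ or $(w/z)^2$, and
$w/z=\eta^{1/e}\to0$ by Lemma~\ref{edge}. So the limit $B_0$ vanishes outside
column $0$, and the eigenvalues of $B_0^2-tD$ are $1-t,0,\dots,0$. This proves
the claim.

Diagonal conjugation fixes $D$, and a simple eigenvalue depends analytically
on the matrix. So the claim gives $\spr(B^2-tD)\le(1-\delta t)(\spr B)^2$ for
$t$ in some fixed interval $[0,t_0]$. The left side is non-increasing on
$[0,1]$, so after decreasing $\delta$ the bound holds on $[0,1]$. The claim
also shows that $\tr B^r\sim(\spr B)^r$. Finally,
$|\tr\tilde B^r|\le e\,(\spr\tilde B)^r$, and the result follows from
\eqref{radius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rows finite}]
Lemma~\ref{decay} gives hypothesis (a) of Proposition~\ref{criterion}.
Hypotheses (b) and (c) hold along a subsequence by Lemma~\ref{bulk} or
Lemma~\ref{edge}. So eventually $p(0)^2>p(-1)p(1)$, which contradicts
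\eqref{violation}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Lemma~\ref{hook formula} and Theorem~\ref{hooks finite},
because the quadruple $(a,b,c,m)$ determines the hook. If $e\ge24$ then
Lemma~\ref{hook formula} gives $12(b+c)\le a+b+c$, so (b) follows from
Theorem~\ref{sector}. In (c), the polynomial $F_\lambda$ is a monomial if
$\lambda_2=0$. Otherwise $\lambda=(r+eJ-1,r)$ with $r,J\ge1$, and we apply
Lemma~\ref{row formula} and Theorem~\ref{rows finite}.
\end{proof}

\end{document}
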